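\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof of the Cheung--Eskin Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A25, 37E05, 37E35, 30F30}
\keywords{Translation surfaces, unique ergodicity, slow divergence,
interval exchanges, Rauzy graphs}
\begin{abstract}
  We give an elementary proof of the theorem of Cheung and Eskin that
  a translation surface has a uniquely ergodic vertical foliation if its
  Teichm\"uller geodesic diverges at a small enough logarithmic rate.
  The only estimate needed is the Cauchy--Schwarz inequality, applied
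  along a path in a finite graph.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed connected Riemann surface $X$ and a holomorphic $1$-form
  $\omega\neq0$ on it.
Away from the zeroes of $\omega$, its local primitives give $X$ a flat
  metric with well-defined horizontal and vertical directions.
We allow finitely many marked points to count as zeroes, and on a torus
  we mark at least one.
A straight segment that has a zero at each end and none in between is
  called a \emph{saddle connection}.
The vertical lines form a foliation $\cF_v$, which is
  \emph{uniquely ergodic} if its only invariant transverse measures
  are the multiples of horizontal length.

\textbf{Teichm\"uller geodesics.}
Multiplying horizontal lengths by $e^{t/2}$ and vertical lengths by
  $e^{-t/2}$ turns $X$ into a new flat surface $X_t$.
If $h(\gamma)$ and $v(\gamma)$ are the horizontal and vertical lengths
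  of a saddle connection $\gamma$ in $X$, then the shortest saddle
  connection of $X_t$ has length $\ell(X_t)$, where
\begin{equation}\label{eq:ell}
  \ell(X_t)^2=\min_\gamma\big(e^{t}h(\gamma)^2+e^{-t}v(\gamma)^2\big).
\end{equation}
Put $d(t)=-2\log\ell(X_t)$.
The purpose of this note is to give a simple proof of the main theorem
  of \cite{CE1}, in the following form.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$.  Suppose there is a constant $C$ with
  $d(t)<\eps\log t+C$ for all sufficiently large $t$.
Then $\cF_v$ is uniquely ergodic.
\end{theorem}

The hypothesis gives $\ell(X_t)^2>e^{-C}/t$ for large $t$, so
  Theorem~\ref{thm:main} is a special case of the next statement,
  which is the one we prove.

\begin{theorem}\label{thm:integral}
If $\int_0^\infty\ell(X_t)^2\,dt=\infty$, then $\cF_v$ is uniquely ergodic.
\end{theorem}

Both statements are known; our contribution is the proof.
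Cheung and Eskin, building on Masur's criterion \cite{Ma}, sketched a
  proof of Theorem~\ref{thm:main} in \cite{CE1} for a small $\eps$
  depending on the genus and the number of zeroes, and gave the details
  in \cite{CE2}.
They construct networks of buffered squares from Delaunay triangulations
  and place generic points in them with the Paley--Zygmund lemma.
The value $\eps=1$ and Theorem~\ref{thm:integral} are due to Trevi\~no
  \cite[Theorem~3]{Tr}.
He proves a stronger result, not recovered here, in which $\ell(X_t)$ is
  replaced by the length of the shortest essential closed curve.
Following Forni \cite{Fo}, he splits an invariant $L^2$ function by
  means of the Cauchy--Riemann operators of $X_t$ and estimates its
  meromorphic part in terms of the geometry of $X_t$.
This yields ergodicity, and a further argument yields unique ergodicity.

The proof below takes place on one fixed horizontal arc, which the first
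  return map cuts into finer and finer intervals.
A transverse measure has an average density on each interval, and the
  mean square of these densities increases and stays bounded.
If the density is not constant, the mean square must gain at each late
  step a definite multiple of the length $\delta_n$ of the shortest
  interval.
Hence $\sum\delta_n<\infty$, and this makes the integral in
  Theorem~\ref{thm:integral} converge.
We need no ergodic theorem, no complex analysis and no decomposition of
  the surfaces $X_t$.
The one result we quote is the classical minimality theorem
  (Theorem~\ref{thm:minimal}).

\textbf{Remark.}
Several ideas are borrowed.
The numbers $\delta_n$ are those of Boshernitzan's criterion
  \cite{Bo2}, \cite{Ve}, by which a minimal interval exchange with
  $\limsup n\delta_n>0$ is uniquely ergodic.
The graphs of \S\ref{S:Partitions} are Rauzy graphs, whose bounded
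  branching Boshernitzan used to count ergodic measures \cite{Bo1}.
The plan of following a bounded monotone quantity is Trevi\~no's, and our
  energy may be seen as a discrete substitute for his norm of the
  meromorphic part.
Monotone quadratic functions are combined with connectedness in a similar
  way in the study of products of stochastic matrices \cite{TN}.
The passage from short intervals to saddle connections in
  Lemma~\ref{lem:saddle} is standard; compare \cite[\S2]{CT}.

\emph{Outline.}
The return map and its partitions are set up in \S\ref{S:Partitions}.
The main step is in \S\ref{S:Energy}, where we show that
  $\sum\delta_n=\infty$ implies unique ergodicity.
In \S\ref{S:Saddle} we compare this series with the integral.

\section{Partitions}\label{S:Partitions}
A vertical saddle connection would give $\ell(X_t)^2=O(e^{-t})$, contrary
  to the hypothesis of Theorem~\ref{thm:integral}.
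We therefore assume from now on that there is none, so that the following
  applies.

\begin{theorem}\label{thm:minimal}
\textbf{(Zemlyakov--Katok \cite{ZK}; see \cite[\S1]{MT})}
If $X$ has no vertical saddle connection, then every vertical half-leaf
  that does not end at a zero is dense in $X$.
\end{theorem}

No leaf ends at a zero in both directions, so every leaf meets every
  horizontal arc in a dense set.
Let $\tau(x)\in(0,\infty]$ be the time at which a nonsingular point $x$,
  moving upward at unit speed, reaches a zero.
It is finite along any leaf descending from a zero.
We can thus fix a closed embedded horizontal arc $I$, free of zeroes and
  of length $0<|I|\le1$, such that $\tau$ is finite at both endpoints.

Let $D\subset I$ consist of the two endpoints and of the points whose
  upward leaf reaches a zero or an endpoint of $I$ before returning to
  the interior of $I$.
The set $D$ is finite, since each of its points other than the endpoints
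  is the first intersection with the interior of $I$ of one of the
  finitely many half-leaves descending from a zero or an endpoint.
Note that $\tau$ is finite on $D$.
A point $x\in I\setminus D$ first returns to $I$ at an interior point
  $Tx$, after a time $r(x)>0$.
The map $T:I\setminus D\to I$ is injective.
Nearby points travel in parallel, so on each component of $I\setminus D$
  the time $r$ is constant and $T$ is a translation.
Let $K=\#D$, and let $L$ be an upper bound for both $r$ and $\tau|_D$.

\begin{definition}
A \emph{partition} is a finite family of disjoint open intervals in $I$
  that covers all but finitely many points of $I$.
For $n\ge1$, let $\cP_n$ be the partition into the components of
  $I\setminus D_n$, where
  $$D_n=D\cup T^{-1}D\cup\dots\cup T^{-(n-1)}D,$$
  and let $\delta_n$ be the length of its shortest interval.
\end{definition}

\begin{lemma}\label{lem:cuts}
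We have $\tau\le Ln$ on $D_n$, and $D_\infty=\bigcup_n D_n$ is dense in $I$.
\end{lemma}
\begin{proof}
A point of $D_n$ lands in $D$ after at most $n-1$ returns, which gives
  the bound.
A point of $I\setminus D_\infty$ returns infinitely often, so it has
  $\tau=\infty$.
Thus $D_\infty$ contains the dense set $\{x\in I:\tau(x)<\infty\}$.
\end{proof}

\begin{lemma}\label{lem:refine}
Both $\cP_{n+1}$ and $T\cP_{n+1}=\{TJ:J\in\cP_{n+1}\}$ are partitions
  that refine $\cP_n$ and have at most $\#\cP_n+K$ intervals.
\end{lemma}
\begin{proof}
For $\cP_{n+1}$ this holds because $D_{n+1}=D_n\cup T^{-n}D$ and $T$ is
  injective.
The intervals $TJ$ are equally many, are disjoint and have total length
  $|I|$, so they form a partition.
Each $J\in\cP_{n+1}$ misses $T^{-1}D_n$, so $TJ$ misses $D_n$.
\end{proof}

\begin{definition}
The graph $\Gamma_n$ has vertex set $\cP_n$ and one edge for each
  $J\in\cP_{n+1}$.
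This edge joins the vertex $J^-$ containing $J$ to the vertex $J^+$
  containing $TJ$.
\end{definition}

\begin{lemma}\label{lem:connected}
The graph $\Gamma_n$ is connected.
\end{lemma}
\begin{proof}
Take $x\in I$ outside the countable set $D_\infty$.
Its orbit $x,Tx,T^2x,\dots$ avoids $D_\infty$ and is dense in $I$ by
  Theorem~\ref{thm:minimal}.
The intervals of $\cP_{n+1}$ containing these points are the successive
  edges of a walk that visits every vertex.
\end{proof}

\section{Energy}\label{S:Energy}
Let $\nu$ be a nonzero invariant transverse measure for $\cF_v$.
Every leaf crosses the interior of $I$ at infinitely many points.
Hence $\nu$ is determined by its restriction to $I$, and it has no atoms
  because $\nu(I)<\infty$.
We scale it so that $\nu(I)=|I|$.
For an interval $J\subset I$ put
  $$m(J)=|J|+\nu(J),\qquad \rho(J)=\frac{\nu(J)}{m(J)}\in[0,1].$$
Using $m$ in place of length keeps the density $\rho$ bounded even when
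  $\nu$ is singular.
If an interval $A$ is cut into finitely many intervals $J$, then
  $\rho(A)$ is the average of the $\rho(J)$ with weights $m(J)$:
\begin{equation}\label{eq:average}
  m(A)=\sum m(J),\qquad m(A)\rho(A)=\sum m(J)\rho(J).
\end{equation}

\begin{definition}
The \emph{energy} of a partition $\cP$ is
  $$E(\cP)=\sum_{J\in\cP}m(J)\rho(J)^2.$$
\end{definition}

Since $m(J)\rho(J)^2\le\nu(J)$, we always have $0\le E(\cP)\le1$.

\begin{lemma}\label{lem:energy}
Let $\cQ$ be a refinement of $\cP$ with at most $\#\cP+K$ intervals,
  each of length at least $\delta>0$.
For $J\in\cQ$, let $J^*$ be the interval of $\cP$ containing $J$.  Then
  $$\Big(\sum_{J\in\cQ}|\rho(J)-\rho(J^*)|\Big)^2
    \le\frac{2K}{\delta}\big(E(\cQ)-E(\cP)\big).$$
\end{lemma}
\begin{proof}
By (\ref{eq:average}), the sums of $m(J)\rho(J)\rho(J^*)$ and of
  $m(J)\rho(J^*)^2$ over $J\in\cQ$ both equal $E(\cP)$.  Therefore
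  $$E(\cQ)-E(\cP)=\sum_{J\in\cQ}m(J)\big(\rho(J)-\rho(J^*)\big)^2
    \ge\delta\sum_{J\in\cQ}\big(\rho(J)-\rho(J^*)\big)^2.$$
The passage from $\cP$ to $\cQ$ adds at most $K$ cut points, and $J=J^*$
  unless one of them is an endpoint of $J$.
So the last sum has at most $2K$ nonzero terms, and the lemma follows
  from the Cauchy--Schwarz inequality.
\end{proof}

The proof now rests on one observation: invariance gives $\cP_n$ two
  refinements with the same energy.

\begin{proposition}\label{prop:series}
If $\sum\delta_n=\infty$, then $\cF_v$ is uniquely ergodic.
\end{proposition}
\begin{proof}
Let $\nu$ be as above, write $E_n=E(\cP_n)$, and let
  $$w_n=\max_{A\in\cP_n}\rho(A)-\min_{A\in\cP_n}\rho(A).$$
By (\ref{eq:average}), the sequence $w_n$ is nondecreasing.

Both length and $\nu$ are invariant under sliding along leaves, so
  $m(TJ)=m(J)$ and $\rho(TJ)=\rho(J)$ for $J\in\cP_{n+1}$.
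In particular $T\cP_{n+1}$, like $\cP_{n+1}$, has energy $E_{n+1}$ and
  shortest interval of length $\delta_{n+1}$.

By Lemma~\ref{lem:connected}, there is a path in $\Gamma_n$ from a vertex
  where $\rho$ is smallest to one where it is largest, using no edge
  twice.  Hence
\begin{align*}
  w_n&\le\sum_{J\in\cP_{n+1}}|\rho(J^-)-\rho(J^+)|\\
     &\le\sum_{J\in\cP_{n+1}}|\rho(J)-\rho(J^-)|
        +\sum_{J\in\cP_{n+1}}|\rho(TJ)-\rho(J^+)|.
\end{align*}
The last two sums are those of Lemma~\ref{lem:energy} for the two
  refinements of $\cP_n$ in Lemma~\ref{lem:refine}.
Each is therefore at most $\sqrt{2K(E_{n+1}-E_n)/\delta_{n+1}}$, and we
  obtain
  $$\delta_{n+1}w_n^2\le8K(E_{n+1}-E_n).$$
Summing over $n\ge N$ gives
  $$w_N^2\sum_{n>N}\delta_n\le8K.$$
The series diverges, so $w_N=0$ for every $N$.

By (\ref{eq:average}), the constant value of $\rho$ on $\cP_N$ is
  $\rho(I)=1/2$.  That is, $\nu(J)=|J|$ for all $J\in\cP_N$ and all $N$.
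Thus $\nu$ agrees with length on every interval with endpoints in
  $D_\infty$.
This set is dense by Lemma~\ref{lem:cuts}, so $\nu$ is Lebesgue measure
  on $I$.
\end{proof}

\section{Short Saddle Connections}\label{S:Saddle}
It remains to bound the integral in Theorem~\ref{thm:integral} in terms
  of $\sum\delta_n$.

\begin{lemma}\label{lem:saddle}
For every $n\ge1$ there is a saddle connection $\gamma$ in $X$ with
  $h(\gamma)\le\delta_n$ and $v(\gamma)\le Ln$.
\end{lemma}
\begin{proof}
The set $Z=\{x\in I:\tau(x)\le Ln\}$ is finite, as it lies on finitely
  many vertical segments of length $Ln$.
It contains $D_n$ by Lemma~\ref{lem:cuts}, so it has two consecutive
  points $x<y$ with $y-x\le\delta_n$.
The open interval $(x,y)$ flows upward for time $Ln$ without meeting a
  zero.
This defines a locally isometric map of $(x,y)\times[0,Ln]$ into the
  complement of the zeroes.
Its continuous extension to the closed rectangle sends the points
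  $(x,\tau(x))$ and $(y,\tau(y))$ to zeroes.
Take $\gamma$ to be the image of the segment joining these two points.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:integral}]
Put $t_0=0$ and $t_n=\log(n/\delta_n)$ for $n\ge1$.
Since $1\ge\delta_1\ge\delta_2\ge\cdots$, the sequence $t_n$ is
  nondecreasing and tends to infinity.
For $n\ge1$ and $t\le t_n$ we have $\delta_n\le ne^{-t}$, so
  (\ref{eq:ell}) and Lemma~\ref{lem:saddle} give
  $$\ell(X_t)^2\le e^t\delta_n^2+e^{-t}L^2n^2\le(1+L^2)\,n^2e^{-t}.$$
Integrating over $[t_{n-1},t_n]$ and summing by parts, we find
\begin{align*}
  \frac1{1+L^2}\int_0^\infty\ell(X_t)^2\,dt
   &\le\sum_{n\ge1}n^2\big(e^{-t_{n-1}}-e^{-t_n}\big)\\
   &\le\sum_{n\ge0}(2n+1)e^{-t_n}\;\le\;1+3\sum_{n\ge1}\delta_n.
\end{align*}
If the integral diverges then so does $\sum\delta_n$, and
  Proposition~\ref{prop:series} shows that $\cF_v$ is uniquely ergodic.
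This proves Theorem~\ref{thm:integral}, and with it
  Theorem~\ref{thm:main}.
\end{proof}

\textbf{Remark.}
In \cite{CE2} the theorem is stated for quadratic differentials.
That case follows by passing to the orientation double cover and marking
  all preimages of the singularities.
The function $\ell(X_t)$ does not change, and distinct transverse
  measures have distinct lifts.

\begin{thebibliography}{CE2}

\bibitem[Bo1]{Bo1} M.~Boshernitzan,
\emph{A unique ergodicity of minimal symbolic flows with linear block
growth}, J. Analyse Math. \textbf{44} (1984), 77--96.

\bibitem[Bo2]{Bo2} M.~Boshernitzan,
\emph{A condition for minimal interval exchange maps to be uniquely
ergodic}, Duke Math. J. \textbf{52} (1985), 723--752.

\bibitem[CT]{CT} J.~Chaika and R.~Trevi\~no,
\emph{Logarithmic laws and unique ergodicity},
J. Mod. Dyn. \textbf{11} (2017), 563--588; arXiv:1603.00076.

\bibitem[CE1]{CE1} Y.~Cheung and A.~Eskin,
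\emph{Unique ergodicity of translation flows}, in: Partially Hyperbolic
Dynamics, Laminations, and Teichm\"uller Flow, Fields Inst. Commun.
\textbf{51}, Amer. Math. Soc., 2007; arXiv:math/0608004.

\bibitem[CE2]{CE2} Y.~Cheung and A.~Eskin,
\emph{Slow divergence and unique ergodicity}, arXiv:0711.0240.

\bibitem[Fo]{Fo} G.~Forni,
\emph{Deviation of ergodic averages for area-preserving flows on surfaces
of higher genus}, Ann. of Math. (2) \textbf{155} (2002), 1--103.

\bibitem[Ma]{Ma} H.~Masur,
\emph{Hausdorff dimension of the set of nonergodic foliations of a
quadratic differential}, Duke Math. J. \textbf{66} (1992), 387--442.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov,
\emph{Rational billiards and flat structures}, in: Handbook of Dynamical
Systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem[TN]{TN} B.~Touri and A.~Nedi\'c,
\emph{Product of random stochastic matrices},
IEEE Trans. Automat. Control \textbf{59} (2014), 437--448;
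arXiv:1110.1751.

\bibitem[Tr]{Tr} R.~Trevi\~no,
\emph{On the ergodicity of flat surfaces of finite area},
Geom. Funct. Anal. \textbf{24} (2014), 360--386; arXiv:1211.1313.

\bibitem[Ve]{Ve} W.~A.~Veech,
\emph{Boshernitzan's criterion for unique ergodicity of an interval
exchange transformation}, Ergodic Theory Dynam. Systems \textbf{7} (1987),
149--153.

\bibitem[ZK]{ZK} A.~N.~Zemlyakov and A.~B.~Katok,
\emph{Topological transitivity of billiards in polygons},
Math. Notes \textbf{18} (1975), 760--764.

\end{thebibliography}

\end{document}
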